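# A short proof of the twisted geometric Satake equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lysenko's twisted geometric Satake equivalence for all reductive groups, in any characteristic. The roots of the dual group are determined by two divisibilities. One comes from the centre of $G$, the other from an auxiliary group with a larger centre. The proof needs no Satake categories of intermediate Levi subgroups and no rank-one monodromy computation. It also uses no parity vanishing, purity or decomposition theorem.

## 1. Introduction

### 1.1. The theorem

Let $k$ be algebraically closed. Let $G$ be a connected reductive group over $k$, with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. As in [Lys], $\Lambda$ and $\check\Lambda$ are the coweight and weight lattices, $\alpha_i$ are the simple coroots, and $\check\alpha_i$ are the simple roots. Write $\Lambda_{sc}$ for the coroot lattice and $\Lambda_{ad}$ for the coweight lattice of $G_{ad}$. Let $2\rho$ and $2\check\rho$ be the sums of the positive coroots and of the positive roots. Put $d(\nu)=\langle\nu,2\check\rho\rangle$.

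Let $\mathcal O=k[[t]]$ and $\mathrm{Gr}=G(k((t)))/G(\mathcal O)$. The input of [Lys] is a line bundle $\mathcal L=\mathcal L_{ad}\otimes\mathcal L_\beta$ on $\mathrm{Gr}$.

- $\mathcal L_{ad}$ comes from $G_{ad}=\prod G_j$. It is a product of powers, with exponents $c_j\in\mathbb Z$, of the determinant bundles of the representations $\mathfrak g_j=\operatorname{Lie}G_j$.
- $\mathcal L_\beta$ comes from $G_{ab}=G/[G,G]$. It is the Heisenberg line bundle of an even symmetric form $\beta$ on the coweights of $G_{ab}$.

Let $\kappa_j$ be the Killing form of $G_j$. Put $\kappa_{ad}=-\sum c_j\kappa_j$, an even form on $\Lambda_{ad}$, and put $\kappa=\kappa_{ad}-\beta$ on $\Lambda$. We also view $\kappa$ as a map $\Lambda\to\check\Lambda$.

Fix $N\ge1$ and a prime $\ell$, both invertible in $k$, and an injective character $\zeta:\mu_N(k)\to\overline{\mathbb Q}_\ell^\times$. Let $\mathcal S$ be the category of $G(\mathcal O)$-equivariant perverse sheaves with $\mathbb G_m$-monodromy $\zeta$ on the punctured total space $\mathcal L^\times$, shifted by $[-1]$. It carries the convolution product $*$ and the commutativity constraint given by fusion. Put
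$$\Lambda^\sharp=\{\nu\in\Lambda:\kappa(\nu)\in N\check\Lambda\},\qquad \check T=\operatorname{Spec}\overline{\mathbb Q}_\ell[\Lambda^\sharp],\qquad q_i=\tfrac12\kappa(\alpha_i,\alpha_i).$$
Let $\delta_i$ be the denominator of $q_i/N$, with $\delta_i=1$ if $q_i=0$. For $\nu\in\Lambda^\sharp$ put
$$\varepsilon(\nu)=d(\nu)+\kappa(\nu,\nu)/N\pmod 2 .$$

The simple objects $\mathrm{IC}_\lambda$ of $\mathcal S$ are indexed by the dominant $\lambda\in\Lambda^\sharp$. Let $\mathcal S^\natural$ be $\mathcal S$ with the commutativity constraint on $\mathrm{IC}_\lambda*\mathrm{IC}_\mu$ multiplied by $(-1)^{\varepsilon(\lambda)\varepsilon(\mu)}$. This is made precise in §4.2.

**Theorem.** *There are a connected reductive group $\check G$ over $\overline{\mathbb Q}_\ell$ and a canonical equivalence of symmetric monoidal categories*
$$\mathcal S^\natural\simeq\operatorname{Rep}(\check G).$$
*The torus $\check T$ is canonically a maximal torus of $\check G$. The Weyl groups of $G$ and $\check G$ coincide in $\operatorname{Aut}(\Lambda^\sharp)$. The choice of $B$ determines a Borel subgroup $\check T\subset\check B\subset\check G$, with simple roots $\delta_i\alpha_i$ and simple coroots $\check\alpha_i/\delta_i$.*

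This is the main theorem of [Lys]. Two points about its statement need comment.

*Canonicity.* As in [Lys], "canonical" is relative to a fibre functor for the torus. Such a functor exists and is unique up to isomorphism (§4.2).

*The sign.* The theorem in [Lys] refers to a modification of the commutativity constraint. The modification written out there uses only the term $d(\nu)$ of $\varepsilon$. It agrees with ours when $\kappa(\nu,\nu)/N$ is even on $\Lambda^\sharp$, for example when $N$ is odd.

Otherwise the second term is necessary. By the Theorem, omitting it gives $\mathrm{IC}_\lambda$ a negative categorical dimension whenever $\kappa(\lambda,\lambda)/N$ is odd. This already happens for $G=\mathbb G_m$, $\kappa(1,1)=2$, $N=2$. The extra sign is known; see [GL] and the metaplectic example in the introduction of [Zha]. It does not affect the underlying monoidal category.

### 1.2. Previous proofs

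The untwisted equivalence is due to Lusztig, Ginzburg, Beilinson–Drinfeld and Mirković–Vilonen [MV]. The twisted one was proved by Finkelberg–Lysenko [FL] for almost simple groups and by Lysenko [Lys] for reductive groups. Reich [Re] treated factorizable gerbes over $\mathbb C$, and Gaitsgory–Lysenko [GL] gave a general formulation. Zhao [Zha] proves a stronger version, for étale levels and in families. Dhillon–Li–Yun–Zhu [DLYZ] obtain derived results by endoscopy. We do not reprove these extensions.

In [Lys], semisimplicity is deduced from Lusztig's parity theorem on the affine flag variety [Lu]. The roots are then found by constructing Satake categories and tensor functors for Levi subgroups, describing weight spaces by Mirković–Vilonen cycles, and computing a monodromy on those cycles in rank one. Zhao proves parity vanishing, and also records an argument of Gaitsgory for semisimplicity that avoids it.

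### 1.3. What is new

The main new step is the determination of the roots in §5.2. The weight polytopes show that the simple roots are $m_i\alpha_i$ for some positive rational numbers $m_i$. The action of the centre of $G$ gives $\delta_i\mid m_i$. The number $m_i$ is unchanged if we replace $G$ by $(G_{sc}\times T_{sc})/Z(G_{sc})$, with the form $\kappa_{ad}\oplus(-\kappa_{ad})$. For that group, integrality of the dual coroots gives $m_i\mid\delta_i$.

This argument computes only extreme weight spaces, so it is available before semisimplicity is known. Semisimplicity then follows from Weyl's character formula.

| Step | In [Lys] | Here |
|---|---|---|
| Roots | Levi functors, cycle bases, rank-one monodromy | Two divisibilities |
| Semisimplicity | Lusztig's parity theorem | Character formula and absence of self-extensions |
| Perversity of convolution | Semismallness | The filtration used for the fibre functor |
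| Rigidity | Verdier duality and an adjunction | A Tannakian criterion |

Several ideas are borrowed.

- Weight functors and fusion are used as in [MV, FL].
- The grading in Lemma 3 is Zhao's [Zha]. We give a direct proof.
- Detecting perversity by constant terms is used in [FS], and the rigidity criterion in [BR].
- Section 5.1 is in the spirit of [KLV].
- The reduction to self-extensions in §6 follows an idea that I recall from the treatment of Whittaker sheaves in [FGV]. I have not compared it with Gaitsgory's argument in [Zha], and I claim no priority for that step.

From [Lys] we take only the definition of the objects. We do not use the untwisted equivalence, which is the case $N=1$.

## 2. Set-up and quoted results

### 2.1. The line bundle

Fusion is étale-local on the curve, and the commutativity constraint is determined at one point. We therefore take the curve $X=\mathbb A^1$, with coordinate $t$, and spread sheaves out as constant families. All spaces carry their reduced structure.

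A *modification* $\mathcal F\dashrightarrow\mathcal F'$ is an isomorphism of torsors away from finitely many points. We use three properties of $\mathcal L$.

**(L1)** Each modification of $G$-torsors has a line $\mathcal L(\mathcal F,\mathcal F')$, functorial in families and depending only on the formal neighbourhood of the points. These lines are multiplicative for composition, associatively. They are multiplicative for disjoint unions of points, symmetrically and compatibly with composition. For $\mathcal F$ trivial and one point we recover the equivariant bundle $\mathcal L$.

**(L2)** The torus $T$ acts on the fibre $\mathcal L_\nu$ at $t^\nu$ by the character $-\kappa(\nu)$. The form $\kappa$ is even, symmetric and $W$-invariant.

**(L3)** The line of a modification of $B$-torsors is identified with the line of the induced modification of $T$-torsors, compatibly with (L1).

Property (L1) is the structure by which convolution and fusion are defined, and (L2) is the commutator formula in the input data. Property (L3) is automatic for $\mathcal L_\beta$, because $B\to G_{ab}$ factors through $T$.

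All three can be seen directly for the relative determinant $\det(V_{\mathcal F}:V_{\mathcal F'})$ of a virtual representation $V$ whose weights sum to zero. This line has even parity. Transitivity of determinants gives (L1). The weight decomposition gives (L2), with $\kappa=-\sum_\chi\chi\otimes\chi$ summed over the weights of $V$. A $B$-stable flag gives (L3).

The bundle $\mathcal L_{ad}$ is the case $V=\sum c_j\mathfrak g_j$. A model for $\mathcal L_\beta$ is $V=\sum n_{ab}([\chi_a]-1)([\chi_b]-1)$, where the $\chi_a$ are characters of $G_{ab}$ and $\beta=\sum n_{ab}(\chi_a\otimes\chi_b+\chi_b\otimes\chi_a)$.

Sections 3, 4 and 5.1 apply to any pair $(G,\mathcal L)$ satisfying (L1)–(L3). This includes $T$ with the restricted bundle. Invariance of $\kappa$ under the simple reflections gives
$$\kappa(\alpha_i)=q_i\check\alpha_i. \tag{1}$$
In particular the lattice $\Gamma=\bigoplus_i\mathbb Z\,\delta_i\alpha_i$ lies in $\Lambda^\sharp$.

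### 2.2. Twisted sheaves

Given a line bundle $\mathcal L$ on a space $Y$, let $c\in\mathbb G_m$ act on $\mathcal L^\times$ by $c^N$. A *twisted complex* on $Y$ is a $\mathbb G_m$-equivariant complex on $\mathcal L^\times$ on which $\mu_N$ acts by $\zeta$. We normalize perversity by dimensions in $Y$. Then $\mathcal S$ is the category of $G(\mathcal O)$-equivariant twisted perverse sheaves on $\mathrm{Gr}$ supported on finitely many orbits.

An $N$-th root $M$ of $\mathcal L$ gives a twisted local system $E(M)$ of rank one, the $\zeta$-part of the direct image along $M^\times\to\mathcal L^\times$. Tensoring with it identifies ordinary complexes with twisted ones. Roots exist Zariski-locally, so the usual operations, base change and intermediate extension [BBD] apply. Tensor products multiply the line bundles.

### 2.3. Quoted results

None of these results involves the twist. For (Q1) and (Q2) see [MV, §§2, 3, 6] and [Zhu, §§2.1, 3.1, 5.3]. We write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of positive coroots.

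**(Q1)** The $G(\mathcal O)$-orbits are $\mathrm{Gr}^\lambda=G(\mathcal O)t^\lambda$, for $\lambda$ dominant. The orbit $\mathrm{Gr}^\lambda$ has dimension $d(\lambda)$ and projective closure $\bigcup_{\mu\le\lambda}\mathrm{Gr}^\mu$. The stabilizer of $t^\lambda$ is an extension of the centralizer $Z_G(\lambda)$ by a connected pro-unipotent group. The components of $\mathrm{Gr}$ are indexed by $\Lambda/\Lambda_{sc}$.

**(Q2)** Let $S_\nu=S^+_\nu$ and $S^-_\nu$ be the attracting and repelling sets of $t^\nu$ for the cocharacter $2\rho$. Then
$$\dim(S_\nu^\pm\cap\mathrm{Gr}^\lambda)\le\tfrac12\big(d(\lambda)\pm d(\nu)\big).$$
The $S_\nu$ are the components of $\mathrm{Gr}_B$. More generally, let $\mathrm{Gr}_{G,m}\to X^m$ be the Beilinson–Drinfeld Grassmannian. The map $\mathrm{Gr}_{B,m}\to\mathrm{Gr}_{G,m}$ is bijective and embeds the part $S_{\nu,m}$ of total degree $\nu$ as a locally closed subspace. The union $\bigcup_{\nu'\le\nu}S_{\nu',m}$ is closed.

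**(Q3)** (Braden [Br]; see also [Ri].) Let $\mathbb G_m$ act on an affine variety $Y$, and let $Y^\pm$ be the attracting and repelling sets of an isolated fixed point. For an equivariant complex $K$, the complexes $R\Gamma_c(Y^+,K)$ and $R\Gamma_c(Y^-,\mathbb DK)$ are dual. Also, if the fixed point is smooth, then $Y^+$ is an affine space [BB].

**(Q4)** ([DM, 1.20, 2.11, 2.20, 2.23].) Let $\mathcal C$ be a $\overline{\mathbb Q}_\ell$-linear abelian symmetric monoidal category. Let $F$ be an exact, faithful, linear, symmetric monoidal functor from $\mathcal C$ to finite-dimensional vector spaces. If every object with $\dim F=1$ is invertible, then $\mathcal C$ is rigid and $\mathcal C\simeq\operatorname{Rep}(\operatorname{Aut}^\otimes F)$. The group is of finite type if $\mathcal C$ has a tensor generator. If in addition the group is connected and $\mathcal C$ is semisimple, then it is reductive.

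**(Q5)** (Chevalley [Ch].) In characteristic zero, a tensor product of finite-dimensional semisimple representations of any group is semisimple.

We also use highest weight theory in characteristic zero.

## 3. Simple objects and their weights

**Lemma 1.** *The category of equivariant twisted local systems on $\mathrm{Gr}^\lambda$ is zero unless $\lambda\in\Lambda^\sharp$. In that case it is semisimple with one simple object, of the form $E(M)$. An element $(s,c)\in T\times\mathbb G_m$ with $c^N=\kappa(\lambda)(s)$ acts on its stalks over $t^\lambda$ by*
$$\psi_\lambda(s,c)=\zeta\Big(c\cdot\tfrac{\kappa(\lambda)}N(s)^{-1}\Big).$$

*Proof.* The stabilizer $P$ of $t^\lambda$ acts on $\mathcal L_\lambda$ by a character $\chi^{-1}$ with $\chi|_T=\kappa(\lambda)$. The group $G(\mathcal O)\times\mathbb G_m$ is transitive on $\mathcal L^\times|_{\mathrm{Gr}^\lambda}$, with stabilizer
$$\tilde P=\{(g,c)\in P\times\mathbb G_m:c^N=\chi(g)\}.$$
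So our local systems are the representations of $\pi_0(\tilde P)$ on which $\mu_N$ acts by $\zeta$.

Since $P$ is connected, $\mu_N\to\pi_0(\tilde P)$ is surjective. As $\zeta$ is injective, a nonzero representation exists exactly when this map is bijective. That happens exactly when $\chi$ has an $N$-th root $\chi'$, and the inverse map is then $(g,c)\mapsto c/\chi'(g)$.

A character of $T$ extends to $P$ exactly when it is orthogonal to the coroots of $Z_G(\lambda)$. This condition survives division by $N$. Hence $\chi'$ exists if and only if $\lambda\in\Lambda^\sharp$, and it then defines the equivariant root $M$. ∎

Thus the simple objects of $\mathcal S$ are the intermediate extensions $\mathrm{IC}_\lambda$, for dominant $\lambda\in\Lambda^\sharp$.

By (L3), $\mathcal L$ is constant on $S_\nu$. So we can take the direct image with compact supports along $S_\nu\to\{t^\nu\}$:
$$\mathrm{CT}_\nu(K)=R\Gamma_c(S_\nu,K),\qquad \mathrm{CT}=\bigoplus_\nu\mathrm{CT}_\nu .$$
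This is a $B(\mathcal O)$-equivariant twisted complex on $\mathrm{Gr}_T$. Call $\nu$ a *weight* of $K$ if $\mathrm{CT}_\nu(K)\ne0$. Its *multiplicity* is the total dimension of the cohomology of $\mathrm{CT}_\nu(K)$. By Lemma 1 for $T$, all weights lie in $\Lambda^\sharp$.

**Proposition 2.**

1. *For $K\in\mathcal S$, the complex $\mathrm{CT}_\nu(K)$ is concentrated in degree $d(\nu)$.*
2. *The weights of $\mathrm{IC}_\lambda$ are $\le\lambda$ and lie in the convex hull of $W\lambda$. Each element of $W\lambda$ has multiplicity one.*
3. *The functor $\mathrm{CT}$ is exact and faithful on $\mathcal S$. A bounded equivariant twisted complex satisfying the conclusion of part 1 for all $\nu$ is perverse.*

*Proof.* 1. The restriction of $K$ to $\mathrm{Gr}^\lambda$ lies in degrees $\le-d(\lambda)$. By (Q2), $\mathrm{CT}_\nu(K)$ lies in degrees $\le d(\nu)$.

For the lower bound we may assume that $t^\nu$ is in the support of $K$, since otherwise $S_\nu$ misses the support. Choose a $T$-stable affine neighbourhood $Y$ of $t^\nu$ in the support on which a $T$-eigensection trivializes $\mathcal L$. It contains the intersections $Y^\pm$ of $S^\pm_\nu$ with the support. On $Y^+$ this trivialization agrees with that of (L3) up to a scalar. Indeed, every point of $Y^+$ is joined to $t^\nu$ by an image of $\mathbb A^1$, so units on $Y^+$ are constant.

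Now $K|_Y$ is an ordinary perverse sheaf, equivariant for $\mathbb G_m$ acting through $N\cdot2\rho$. By (Q2), $R\Gamma_c(Y^-,\mathbb DK)$ lies in degrees $\le-d(\nu)$. The lower bound follows from (Q3).

2. If $\nu$ is a weight, then $t^\nu\in\overline{\mathrm{Gr}^\lambda}$, which gives the first claim. If $\nu\in W\lambda$, then $t^\nu$ lies in the smooth open orbit. So $S_\nu\cap\overline{\mathrm{Gr}^\lambda}$ lies in that orbit and is an affine space. The local system $E(M)$ is constant on it, because $H^1(\mathbb A^n,\mu_N)=0$. Its compactly supported cohomology is therefore one-dimensional.

3. Part 1 gives exactness. Part 2 shows that no simple object is killed, which gives faithfulness. For a complex $K$, part 1 gives
$$H^{d(\nu)+i}\,\mathrm{CT}_\nu(K)=H^{d(\nu)}\,\mathrm{CT}_\nu({}^pH^iK).$$
The last claim follows by faithfulness. ∎

**Lemma 3.** *We have $\mathcal S=\bigoplus_{\gamma\in\Lambda^\sharp/\Gamma}\mathcal S_\gamma$, where $\mathcal S_\gamma$ consists of the objects whose weights all lie in the coset $\gamma$.*

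*Proof.* By faithfulness there are no nonzero maps between different $\mathcal S_\gamma$. It remains to decompose an object $K$, which we may assume supported on one component of $\mathrm{Gr}$.

Let $Z$ be the group of $k$-points of the centre of $G$. By (1), the character $\chi=\kappa(\nu)|_Z$ is the same for all $t^\nu$ in this component. The group
$$A=\{(z,c)\in Z\times k^\times:c^N=\chi(z)\}$$
is central in $G(\mathcal O)\times\mathbb G_m$ and fixes the fibres $\mathcal L_\nu^\times$ pointwise. So it acts trivially on $\mathcal L^\times$ over the whole component, and therefore acts on $K$ by automorphisms.

By Lemma 1 for $T$, the induced action on $\mathrm{CT}_\nu(K)$ is the scalar $\psi_\nu$. Since $\mathrm{CT}$ is faithful, $A$ spans a product of copies of $\overline{\mathbb Q}_\ell$ in $\operatorname{End}(K)$. Hence $K$ is the direct sum of its $A$-eigenobjects.

It remains to see that $\psi_\nu|_A=\psi_{\nu'}|_A$ forces $\nu-\nu'\in\Gamma$. Write $\nu-\nu'=\sum n_i\alpha_i$. The equality says that the character
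$$\kappa(\nu-\nu')/N=\sum_i(n_iq_i/N)\,\check\alpha_i$$
is trivial on $Z$. Then some $p$-power multiple of it lies in the root lattice, where $p$ is the characteristic exponent of $k$. Since $N$ is prime to $p$, each $n_iq_i/N$ is an integer. That is, $\delta_i\mid n_i$. ∎

## 4. The fibre functor

### 4.1. Convolution and fusion

For $H=G,B,T$, let $\mathrm{Conv}_{H,m}\to X^m$ classify chains of modifications of $H$-torsors
$$\mathcal F_0\dashrightarrow\mathcal F_1\dashrightarrow\cdots\dashrightarrow\mathcal F_m,$$
with $\mathcal F_0$ trivial and the $r$-th modification at $x_r$. Composition gives $\pi:\mathrm{Conv}_{H,m}\to\mathrm{Gr}_{H,m}$, which is ind-proper for $H=G,T$.

Let $K_1,\dots,K_m\in\mathcal S$. Trivializing $\mathcal F_{r-1}$ on the disc at $x_r$ makes the $r$-th modification a point of $\mathrm{Gr}$. By equivariance, $K_r$ therefore defines a complex on $\mathrm{Conv}_{G,m}$. By (L1), the tensor product $\tilde K$ of these complexes is twisted by $\pi^*\mathcal L$. Put
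$$K_1\circledast\cdots\circledast K_m=\pi_!\tilde K .$$
Its fibre at $0\in X^m$ is, by definition, $K_1*\cdots*K_m$. Base change gives the associativity constraint, and $\mathrm{IC}_0$ is the unit.

Stratify $X^m$ by the pattern of coincidences among the $x_r$. Over each stratum, $K_1\circledast\cdots\circledast K_m$ is a constant family. Its fibre is the external product of the convolutions of the groups of coinciding points. Over the open stratum $U$ the fibre is $K_1\boxtimes\cdots\boxtimes K_m$.

We also write $\mathrm{CT}_\nu$ for restriction to $S_{\nu,m}$ followed by the $!$-direct image to $\mathrm{Gr}_{T,m}$. It commutes with base change on $X^m$.

**Lemma 4.** *The complex $\mathrm{CT}_\nu(K_1\circledast\cdots\circledast K_m)$ is a finite iterated extension of the complexes*
$$\mathrm{CT}_{\nu_1}(K_1)\circledast\cdots\circledast\mathrm{CT}_{\nu_m}(K_m),\qquad\nu_1+\dots+\nu_m=\nu .$$

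*Proof.* By base change, it is the $!$-direct image of $\tilde K$ from $\pi^{-1}(S_{\nu,m})$. Partition this space by the conditions $\mathcal F_r\in S_{\nu_1+\dots+\nu_r,m}$ for all $r$. By (Q2), the pieces are components of $\mathrm{Conv}_{B,m}$. Finitely many meet the support, and these can be ordered so that initial unions are closed in it. So it suffices to compute the direct image from one piece to $\mathrm{Conv}_{T,m}$.

Factor this map as $Y_m\to Y_{m-1}\to\dots\to Y_0$. Here $Y_r$ classifies $r$ modifications of $B$-torsors followed by $m-r$ modifications of the induced $T$-torsor, of the given degrees. Once $\mathcal F_{r-1}$ is trivialized at $x_r$, the map $Y_r\to Y_{r-1}$ is a base change of $S_{\nu_r}\to\{t^{\nu_r}\}$. All tensor factors except the $r$-th come from $Y_{r-1}$.

By the projection formula, this step replaces $K_r$ by $\mathrm{CT}_{\nu_r}(K_r)$. The new factor depends only on the induced $T$-modification. Indeed, it lies in one degree, and the connected kernel of $B(\mathcal O)\to T(\mathcal O)$ acts trivially on it. Descending induction on $r$ finishes the proof. ∎

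For $\nu\in\Lambda^\sharp$ choose an $N$-th root $M_\nu$ of $\mathcal L_\nu$, and put $e_\nu=E(M_\nu)[-d(\nu)]$. Let $\mathcal T$ be the category of finite direct sums of the $e_\nu$. We have $e_\mu*e_\nu\simeq e_{\mu+\nu}$, and $\mathrm{CT}$ sends $\mathcal S$ to $\mathcal T$.

**Proposition 5.** *Convolution preserves $\mathcal S$. Fusion makes $\mathcal S$ and $\mathcal T$ symmetric monoidal, and $\mathrm{CT}:\mathcal S\to\mathcal T$ is a symmetric monoidal functor.*

*Proof.* By Lemma 4 at $0\in X^m$, the complex $\mathrm{CT}_\nu(K_1*\cdots*K_m)$ lies in degree $d(\nu)$. By Proposition 2(3), the convolution is perverse.

Call a complex $\mathcal K$ on a space over $X^m$ *good* if, for each stratum $D$ of codimension $c$, both $i_D^*\mathcal K[m-c]$ and $i_D^!\mathcal K[m+c]$ are perverse. Here $i_D$ is the inclusion of the preimage of $D$. Good complexes are closed under extensions. If $\mathcal K$ is good, then $\mathcal K[m]$ is the intermediate extension of its restriction over $U$. Hence:

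$(\ast)$ A morphism over $U$ between good complexes extends uniquely over $X^m$.

Locally, and over $X^m$, the complex $\tilde K$ is the constant family $K_1\boxtimes\cdots\boxtimes K_m$. So $i_D^!\tilde K=i_D^*\tilde K[-2c]$, and by properness the same holds for $\pi_!\tilde K$. Since convolutions are perverse, $K_1\circledast\cdots\circledast K_m$ is good. By $(\ast)$, the permutation isomorphisms over $U$ extend. For $m=2$, the fibre at $0$ is the fusion commutativity constraint. The same construction applies to $T$, with the Koszul sign rule for the shifts.

By Lemma 4, $\mathrm{CT}_\nu(K_1\circledast\cdots\circledast K_m)[d(\nu)]$ is an extension of good complexes, so it is good. By $(\ast)$, the Künneth isomorphism over $U$ extends uniquely to
$$\mathrm{CT}(K_1\circledast\cdots\circledast K_m)\simeq\mathrm{CT}(K_1)\circledast\cdots\circledast\mathrm{CT}(K_m). \tag{2}$$
It respects permutations and units, because it does so over $U$. Its fibre at $0$, for $m=2$, is the monoidal structure on $\mathrm{CT}$.

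It remains to check the hexagon axiom and the associativity of (2). Take $m=3$. Over the open set $x_3\notin\{x_1,x_2\}$, each complex is the external product of a two-point and a one-point complex. There, by $(\ast)$, the three-point isomorphisms are built from the two-point ones. Their restrictions to the plane $x_1=x_2$ are maps of good complexes over $X^2$, up to shift, so this description off the diagonal determines them.

Thus the three-point isomorphisms specialize to the composites of the two-point isomorphisms for $(K_1,K_2)$ and $(K_1*K_2,K_3)$. The same holds for the other diagonal planes. Both axioms therefore reduce to identities over $U$, where they are the usual identities for $\boxtimes$. ∎

### 4.2. The sign

Put $b=\kappa/N$, an integral symmetric form on $\Lambda^\sharp$.

**Lemma 6.** *The commutativity constraint acts on $e_\nu*e_\nu$ by $(-1)^{\varepsilon(\nu)}$.*

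*Proof.* The component of $\mathrm{Conv}_{T,2}$ of degrees $(\mu,\nu)$ is $X^2$. On it, $E(M_\mu)\circledast E(M_\nu)=E(M)$. Here $M$ is the tensor product of $M_\mu$ with the twist of $M_\nu$ by the torsor $\mathcal F_1|_{x_2}$, and $T$ acts on $M_\nu$ by $-\kappa(\nu)/N$.

The trivialization $(t-x_1)^\mu$ of $\mathcal F_1$ identifies $M$ with $M_\mu\otimes M_\nu$ on all of $X^2$. Over $U$, factorization uses the trivialization $1$ instead. The two identifications differ by $(x_2-x_1)^{\pm b(\mu,\nu)}$. For the opposite order of the factors they differ by $(x_1-x_2)^{\pm b(\mu,\nu)}$, with the same sign in the exponent. So the fusion constraint is induced by
$$(-1)^{b(\mu,\nu)}\cdot\mathrm{flip}:M_\mu\otimes M_\nu\to M_\nu\otimes M_\mu. \tag{3}$$

Take $\mu=\nu$. If $b(\nu,\nu)$ is odd, then $N$ is even because $\kappa$ is even, and so $\zeta(-1)=-1$. In either case (3) acts on the sheaf by $(-1)^{b(\nu,\nu)}$. The shift contributes $(-1)^{d(\nu)}$. ∎

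The map $\varepsilon:\Lambda^\sharp\to\mathbb Z/2$ is additive. It vanishes on $\Gamma$, since $d(\delta_i\alpha_i)=2\delta_i$ and $b(\delta_i\alpha_i,\delta_i\alpha_i)=2\delta_i\cdot(\delta_iq_i/N)$. By Lemma 3 and Proposition 5, it defines $\mathbb Z/2$-gradings on $\mathcal S$ and $\mathcal T$ that are compatible with convolution and with $\mathrm{CT}$. Changing the sign of the constraint on pairs of odd objects gives $\mathcal S^\natural$ and $\mathcal T^\natural$.

In $\mathcal T^\natural$, the $e_\nu$ are invertible objects with trivial self-braiding. They form a strictly commutative Picard groupoid whose group of isomorphism classes is the free abelian group $\Lambda^\sharp$. Choosing objects for a basis and taking products of their powers splits this groupoid. Any two splittings are isomorphic, since it suffices to choose isomorphisms on the basis. So there is a symmetric monoidal equivalence
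$$\omega:\mathcal T^\natural\simeq\operatorname{Rep}(\check T),\qquad e_\nu\mapsto\text{the character }\nu,$$
unique up to isomorphism. Fix one. The equivalence in the Theorem depends on no further choice.

*Remark.* In [Lys], $\omega$ is specified by an input datum $\mathfrak t_{\mathbb E}$, a multiplicative system of roots $M_\nu$. Suppose that $b(\nu,\nu)$ is always even, so that the two sign conventions agree. By (3), such a system gives a symmetric functor exactly when its commutator is $(-1)^{b(\mu,\nu)}$. For odd $N$, the system prescribed in [Lys] has commutator $(-1)^{\kappa(\mu,\nu)}$, so this holds. For even $N$ it is a condition on $\mathfrak t_{\mathbb E}$, implicit in its use as a fibre functor.

We now have an exact faithful symmetric monoidal functor
$$F=\omega\circ\mathrm{CT}:\mathcal S^\natural\to\operatorname{Rep}(\check T).$$
Suppose $\dim F(K)=1$. By Proposition 2, $K=\mathrm{IC}_\lambda$ with $W\lambda=\{\lambda\}$. Then $K*\mathrm{IC}_{-\lambda}$ has the single weight $0$, with multiplicity one, so it is the unit. By (Q4), **$\mathcal S^\natural$ is rigid and is the representation category of an affine group scheme.**

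## 5. The root datum

We do not yet know that $\mathcal S$ is semisimple. By (Q5), however, its semisimple objects form a rigid tensor subcategory of $\mathcal S^\natural$. Let $\check G$ be the Tannakian group of this subcategory. Its irreducible representations are $V_\lambda=F(\mathrm{IC}_\lambda)$, and $F$ gives a homomorphism $\check T\to\check G$.

### 5.1. The torus and the Weyl group

**Proposition 7.** *The group $\check G$ is connected reductive, with maximal torus $\check T$ and Weyl group $W$. It has a Borel subgroup $\check B\supset\check T$ for which $V_\lambda$ has highest weight $\lambda$. The simple roots and coroots are $m_i\alpha_i$ and $\check\alpha_i/m_i$, for some $m_i\in\mathbb Q_{>0}$.*

*Proof.* We use only Proposition 2(2).

All weights of $V_\lambda\otimes V_\mu$ are $\le\lambda+\mu$, and $\lambda+\mu$ occurs. So $V_{\lambda+\mu}$ is a summand. The monoid of dominant elements of $\Lambda^\sharp$ is finitely generated, so $\check G$ is of finite type. An irreducible representation of $\pi_0(\check G)$ is trivial on $\check T$, so it is $V_0$. Thus $\check G$ is connected, and it is reductive by (Q4).

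Every element of $\Lambda^\sharp$ is a weight of some $V_\lambda$, so $\check T\to\check G$ is a closed embedding. The characters of the $V_\lambda$ are linearly independent on $\check T$, by triangularity. Hence the algebra of class functions on $\check G$ embeds in the algebra of functions on $\check T$. Its transcendence degree is the rank of $\check G$, so $\check T$ is maximal.

Let $W'$ be the Weyl group of $\check G$. The vertices of the weight polytope of an irreducible representation form one $W'$-orbit. For $V_\lambda$ they form the set $W\lambda$. So $W$ and $W'$ have the same orbits on $\Lambda^\sharp$. Apply this to a vector on which distinct elements of the finite set $W\cup W'$ take distinct values. It gives $W=W'$.

The reflections in a Weyl group are exactly the reflections in its roots, and a reflection determines the tensor root $\otimes$ coroot. So the roots of $\check G$ are positive multiples $m_\alpha\alpha$ of the coroots $\alpha$ of $G$, and its coroots are $\check\alpha/m_\alpha$. The dominant chamber of $G$ is therefore a chamber for $\check G$. It defines $\check B$, and its walls give the simple roots. Finally, $\lambda$ is the dominant vertex of the polytope of $V_\lambda$, so it is the highest weight. ∎

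### 5.2. Two divisibilities

**Proposition 8.** *For the data of §1.1, we have $m_i=\delta_i$.*

*Proof.* Put $\lambda_0=N\cdot2\rho$, a regular dominant element of $\Lambda^\sharp$. By highest weight theory,
$$m_i=\min\{r>0:\lambda_0-r\alpha_i\text{ is a weight of }\mathrm{IC}_{\lambda_0}\}. \tag{4}$$

*Step 1: $\delta_i$ divides $m_i$.* By Lemma 3, the weights of the simple object $\mathrm{IC}_{\lambda_0}$ are congruent modulo $\Gamma$. So $m_i\alpha_i\in\Gamma$, that is, $m_i\in\delta_i\mathbb Z$.

*Step 2: $m_i$ depends only on the pullback of $\mathcal L$ to $G_{sc}$.* Here $G_{sc}$ is the simply connected cover of $[G,G]$. Consider the map from $\mathrm{Gr}_{G_{sc}}$ to the neutral component of $\mathrm{Gr}$. It is injective on geometric points because $G_{sc}\to G$ is finite. It is surjective by (Q1), because $G(\mathcal O)$ is the product of $T(\mathcal O)$ and the image of $G_{sc}(\mathcal O)$.

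Orbit closures are projective, so on them this map is a universal homeomorphism. It therefore identifies their categories of twisted étale sheaves. It matches the orbits and the sets $S_\nu$. The pullback of $\mathrm{IC}_{\lambda_0}$ is simple and equivariant, so it is the object $\mathrm{IC}_{\lambda_0}$ for $G_{sc}$, and it has the same weights. The claim follows from (4). This step applies to any pair satisfying (L1)–(L3).

*Step 3: $m_i$ divides $\delta_i$.* Let $T_{sc}\subset G_{sc}$ be the maximal torus over $T$, and put
$$G'=(G_{sc}\times T_{sc})/Z(G_{sc}),$$
with the scheme-theoretic centre embedded diagonally. This is the unit group of Vinberg's monoid. Its coweight lattice is
$$\Lambda'=\{(x,y)\in\Lambda_{ad}\oplus\Lambda_{ad}:x-y\in\Lambda_{sc}\}.$$
Its simple coroots are $(\alpha_i,0)$, and its simple roots are $(x,y)\mapsto\langle x,\check\alpha_i\rangle$.

There are two projections, $p_1:G'\to G_{ad}$ and $p_2:G'\to T_{ad}\subset G_{ad}$. Put
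$$\mathcal L'=p_1^*\mathcal L_{ad}\otimes p_2^*\mathcal L_{ad}^{-1}.$$
It inherits (L1)–(L3), with the form
$$\kappa'\big((x,y),(x',y')\big)=\kappa_{ad}(x,x')-\kappa_{ad}(y,y').$$
On $G_{sc}$, both $\mathcal L$ and $\mathcal L'$ become the pullback of $\mathcal L_{ad}$. By Step 2, $(G,\mathcal L)$ and $(G',\mathcal L')$ have the same numbers $m_i$.

Let $\varpi_i\in\Lambda_{ad}$ be the $i$-th fundamental coweight, and put $\xi=(\delta_i\varpi_i,\delta_i\varpi_i)\in\Lambda'$. For $(x,y)\in\Lambda'$ write $x-y=\sum n_j\alpha_j$ with $n_j\in\mathbb Z$. By (1) for $G_{ad}$,
$$\kappa'\big(\xi,(x,y)\big)=\delta_i\,\kappa_{ad}(\varpi_i,x-y)=\delta_iq_in_i\in N\mathbb Z .$$
So $\xi\in\Lambda'^{\sharp}$. By Proposition 7 for $G'$, it is a weight of the dual group of $(G',\mathcal L')$. Its pairing with the coroot $\check\alpha_i/m_i$ must then be an integer. That pairing is $\delta_i/m_i$. With Step 1 this gives $m_i=\delta_i$. ∎

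In particular, **the root lattice of $\check G$ is $\Gamma$.**

## 6. Semisimplicity

**Proposition 9.** *The category $\mathcal S$ is semisimple.*

*Proof.* First, $\operatorname{Ext}^1_{\mathcal S}(\mathrm{IC}_\eta,\mathrm{IC}_\eta)=0$ for every $\eta$. Indeed, a self-extension has no nonzero subobject or quotient supported on the boundary of $\mathrm{Gr}^\eta$. So it is the intermediate extension of its restriction to $\mathrm{Gr}^\eta$, and that restriction splits by Lemma 1.

Objects of $\mathcal S$ have finite length, so it suffices to show that $\operatorname{Ext}^1(K,K')=0$ for simple $K$ and $K'$. By rigidity,
$$\operatorname{Ext}^1(K,K')=\operatorname{Ext}^1(\mathrm{IC}_0,K^\vee*K'),$$
and $K^\vee*K'$ is semisimple by (Q5). It therefore suffices to show that $\operatorname{Ext}^1(\mathrm{IC}_0,\mathrm{IC}_\nu)=0$ for all $\nu$.

If $\nu\notin\Gamma$, this follows from Lemma 3.

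If $\nu\in\Gamma$, then $\nu$ lies in the root lattice of $\check G$, so $0$ is a weight of $V_\nu$. Choose $\eta\in\Lambda^\sharp$ such that $\eta+\xi$ is dominant for every weight $\xi$ of $V_\nu$. Weyl's character formula gives
$$V_\nu\otimes V_\eta\simeq\bigoplus_\xi V_{\eta+\xi},$$
where $\xi$ runs over the weights of $V_\nu$ with multiplicity. This sum contains $V_\eta$. Hence $\mathrm{IC}_\nu$ is a direct summand of $\mathrm{IC}_\eta^\vee*\mathrm{IC}_\eta$. So $\operatorname{Ext}^1(\mathrm{IC}_0,\mathrm{IC}_\nu)$ is a direct summand of
$$\operatorname{Ext}^1(\mathrm{IC}_0,\mathrm{IC}_\eta^\vee*\mathrm{IC}_\eta)=\operatorname{Ext}^1(\mathrm{IC}_\eta,\mathrm{IC}_\eta)=0 .\qquad∎$$

*Proof of the Theorem.* By Proposition 9, the subcategory used to define $\check G$ is all of $\mathcal S^\natural$. So $F$ induces an equivalence $\mathcal S^\natural\simeq\operatorname{Rep}(\check G)$. Propositions 7 and 8 give the remaining assertions. ∎
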